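\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[A short proof of valuative interpolation]{A short proof of the existence of valuative interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bao--Guan--Mi--Yuan on valuations with prescribed values on finitely many holomorphic germs. Their criterion is deduced from the Weierstrass preparation theorem and the Nullstellensatz, the valuation being a limit of ratios of logarithms along a sequence of small balls. When the germs have an isolated common zero, we show that the same valuation is the relative type of a tame maximal weight, using a Perron envelope and $L^2$ extension from a point. Resolution of singularities, the strong openness property and Skoda's division theorem are not used.
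\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\cO_o$ be the local ring of holomorphic germs at the origin $o\in\mathbb{C}^n$, and let $\cO_o^*$ be the set of its nonzero elements. By a \emph{valuation} we mean a non-constant function $\nu\colon\cO_o^*\to[0,+\infty)$, extended by $\nu(0)=+\infty$, which vanishes on nonzero constants and obeys
\[
\nu(fg)=\nu(f)+\nu(g),\qquad \nu(f+g)\ge\min\{\nu(f),\nu(g)\}.
\]
Bao--Guan--Mi--Yuan \cite{BGMY25} raised and answered the following question.

\begin{Question}\label{q:1}
Which lists of values can a valuation take on a given finite list of germs?
\end{Question}

Relations among the germs are an obstruction. For example, $\nu(z_1)=\nu(z_2)=1$ forces $\nu(z_1^2-z_2^3)=2$.

The answer is phrased in terms of the \emph{relative type}
\[
\sigma(u,\varphi)\coloneqq\sup\{t\ge0\colon u\le t\varphi+O(1)\text{ near }o\}
\]
of two plurisubharmonic germs, which Rashkovskii \cite{Ras06} introduced as an extension of the Lelong and Kiselman numbers. Call a plurisubharmonic function $\varphi$ near $o$ a \emph{weight} if $\varphi(o)=-\infty$ and $\varphi$ is locally bounded off $o$. A weight is \emph{maximal} if $(dd^c\varphi)^n=0$ off $o$. It is \emph{tame} if $e^\varphi$ is continuous and, for some constant $C$ and all $f\in\cO_o^*$,
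\begin{equation}\label{eq:tame}
c_o^f(\varphi)\coloneqq\sup\{t\ge0\colon |f|^2e^{-2t\varphi}\text{ is integrable near }o\}\le\sigma(\log|f|,\varphi)+C.
\end{equation}
Quasimonomial valuations are relative types of tame maximal weights by the work of Boucksom--Favre--Jonsson \cite{BFJ08}, and so are the Zhou valuations of \cite{BGMY23}.

In this article we give a direct proof of the main theorem of \cite{BGMY25}, including its assertion about tame maximal weights.

\subsection{Valuative interpolation}

\

The theorem reads as follows.

\begin{Theorem}[{\cite[Theorem 1.2]{BGMY25}}]\label{thm:main}
Let $f_0,\ldots,f_m\in\cO_o$ with $m\ge1$, let $a_0=0$, and let $a_1,\ldots,a_m>0$. Put
\[
F\coloneqq f_0f_1\cdots f_m,\qquad \varphi\coloneqq\log\sum_{j=1}^m|f_j|^{1/a_j},\qquad A\coloneqq a_1+\cdots+a_m.
\]
Then the following are equivalent:
\begin{enumerate}
\item some valuation $\nu$ satisfies $\nu(f_j)=a_j$ for $0\le j\le m$;
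\item $\sigma(\log|F|,\varphi)=A$.
\end{enumerate}
If they hold and $o$ is an isolated common zero of $f_1,\ldots,f_m$, then $\nu$ can be chosen so that, for some tame maximal weight $\varphi_\nu$, one has $\nu(f)=\sigma(\log|f|,\varphi_\nu)$ for all $f\in\cO_o$.
\end{Theorem}

The proof in \cite{BGMY25} obtains (2) from Skoda's division theorem. It obtains (1) as an iterated limit of Zhou valuations, which are controlled by Tian functions and rest on the strong openness property. This method was carried over to singular germs in \cite{BGMY26a}. A second proof of the equivalence was given in \cite{BGMY26b}, using log resolutions, asymptotic multiplier ideals and the algebraic form of Skoda's theorem. It applies to excellent regular domains of equicharacteristic zero and yields a quasimonomial valuation, which our argument does not. With a quasimonomial valuation in hand, the last assertion can be deduced from \cite[Theorem 5.13]{BFJ08}.

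Our proof of the equivalence needs no $L^2$ estimates and no birational geometry. The implication $(1)\Rightarrow(2)$ comes from one application of the Nullstellensatz. Conversely, (2) provides points $x_k\to o$ at which $\log|F|/\varphi$ tends to $A$, and we take
\[
\nu(f)=\lim\frac{\log|f|}{\varphi}
\]
along an ultrafilter. Limits of this kind go back to Bergman \cite{Ber71} and Morgan--Shalen \cite{MS84}; see \cite[\S1.1]{Bou25} for a recent account. In general they may be infinite on nonzero functions. The point here is to replace each $x_k$ by a small ball, and to require the ultrafilter to contain every set which fills these balls asymptotically. Chebyshev's inequality then gives one estimate, from which both the finiteness of $\nu$ and the bound \eqref{eq:tame} follow.

Two elementary steps are taken from \cite{BGMY25}: the passage to integer exponents, and the observation that $\nu(f_j)\ge a_j$ for all $j$ and $\nu(F)\le A$ together force (1). Balls whose radius is a power of $e^{\varphi}$ also occur in the proof in \cite{BFJ08} that weights with H\"older continuous exponential are tame.

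\subsection{Functionals and relative types}

\

The limit above makes sense on the set $\PSH_o$ of all plurisubharmonic germs at $o$, in which we include the constant $-\infty$. It defines a map $\ell\colon\PSH_o\to[0,+\infty]$ with the following properties, for a certain constant $C>0$:
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item $\ell(tu+b)=t\,\ell(u)$ for $t>0$ and $b\in\mathbb{R}$;
\item $\ell(\max\{u,v\})=\min\{\ell(u),\ell(v)\}$;
\item if $f\in\cO_o^*$ and $|f|^2e^{-2u}$ is integrable near $o$, then $\ell(u)\le\ell(\log|f|)+C$.
\end{enumerate}
Note that (L1) and (L2) imply
\begin{equation}\label{eq:monotone}
u\le v+O(1)\text{ near }o\quad\Longrightarrow\quad \ell(u)\ge\ell(v).
\end{equation}
The last assertion of Theorem \ref{thm:main} depends only on these properties.

\begin{Theorem}\label{thm:weight}
Let $\ell\colon\PSH_o\to[0,+\infty]$ satisfy \textup{(L1)--(L3)}, and assume that $0<\ell(\log|z|)<+\infty$. Then there is a tame maximal weight $\Phi$ such that $\ell(u)=\sigma(u,\Phi)$ for all $u\in\PSH_o$. It satisfies \eqref{eq:tame} with the constant $C$ of \textup{(L3)}.
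\end{Theorem}

The weight is the envelope which Rashkovskii \cite{Ras06} used to represent upper semicontinuous functionals as relative types. We assume (L3) in place of semicontinuity. As in \cite{BFJ08}, \cite{Ras13} and \cite[\S2.5]{BGMY25}, continuity of the envelope is obtained from Bergman kernel approximation, an idea due to Demailly \cite{Dem92}. Here a single two-sided estimate gives the plurisubharmonicity of $\Phi$, the continuity of $e^\Phi$ and the inequality $\ell(\Phi)\ge1$.

\begin{Remark}
The weight $\varphi_\nu$ produced below satisfies \eqref{eq:tame} with the explicit constant $C=n(A+1)$.
\end{Remark}

\section{Preliminaries}

Throughout, $\B$ is the unit ball of $\mathbb{C}^n$ and $\lambda$ is Lebesgue measure.

\subsection{Three classical theorems}

Besides the Weierstrass preparation theorem and basic properties of plurisubharmonic functions, we use the three results below. The second and third are needed only for Theorem \ref{thm:weight}.

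\begin{Theorem}[{R\"uckert's Nullstellensatz; see \cite[Chapter II, \S4]{Dem}}]\label{thm:null}
If a holomorphic germ at the origin of $\mathbb{C}^N$ vanishes on the common zero set of finitely many germs, then some power of it lies in the ideal they generate.
\end{Theorem}

\begin{Theorem}[{Ohsawa--Takegoshi \cite{OT87}; see \cite[\S3]{Dem92}}]\label{thm:OT}
There is a constant $c_n$ with the following property. If $v$ is plurisubharmonic on $\B$ and $v(x)>-\infty$, then some holomorphic function $f$ on $\B$ satisfies
\[
\int_\B|f|^2e^{-2v}\,d\lambda\le1,\qquad \log|f(x)|\ge v(x)-c_n.
\]
\end{Theorem}

\begin{Theorem}[{Bedford--Taylor \cite[Proposition 9.1]{BT82}}]\label{thm:BT}
Let $v$ be a locally bounded plurisubharmonic function on an open set $\Omega\subset\mathbb{C}^n$, and let $D\Subset\Omega$ be a ball. Then there is a plurisubharmonic function $\tilde v\ge v$ on $\Omega$ with $\tilde v=v$ outside $\overline D$ and $(dd^c\tilde v)^n=0$ on $D$.
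\end{Theorem}

\subsection{Two lemmas on holomorphic germs}

The first lemma belongs to the theory of integral closure of ideals \cite{LJT08}. We prove it directly by adding variables, in the manner of Rabinowitsch's trick.

\begin{Lemma}\label{l:bound}
Let $g,h_1,\ldots,h_r\in\cO_o$ satisfy $|g|\le K\max_i|h_i|$ near $o$ for some constant $K$. Then $\nu(g)\ge\min_i\nu(h_i)$ for every valuation $\nu$.
\end{Lemma}

\begin{proof}
Let $w=(w_1,\ldots,w_r)$ be new variables. Suppose that $(z,w)$ is close to $(o,0)$ and that $h_i(z)=w_ig(z)$ for all $i$. Then $|g(z)|\le K|w|\,|g(z)|$, so $g(z)=0$. By Theorem \ref{thm:null}, there are an integer $p\ge1$ and germs $q_i(z,w)$ such that
\[
g^p=\sum_i q_i\,(h_i-w_ig).
\]
Let $q_{i,k}\in\cO_o[w]$ be the part of $q_i$ which is homogeneous of degree $k$ in $w$. Comparing degrees in $w$ gives
\[
g^p=\sum_iq_{i,0}h_i,\qquad \sum_iq_{i,k+1}h_i=g\sum_iq_{i,k}w_i\quad(k\ge0).
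\]
Substitute $w=h\coloneqq(h_1,\ldots,h_r)$ in these polynomial identities. The germs $P_k\coloneqq\sum_iq_{i,k}(z,h)h_i$ then satisfy $P_0=g^p$ and $P_{k+1}=gP_k$. Thus
\[
g^{p+k}=P_k\in(h_1,\ldots,h_r)^{k+1},
\]
and so $(p+k)\nu(g)\ge(k+1)\min_i\nu(h_i)$. Divide by $k$ and let $k\to\infty$.
\end{proof}

The second lemma is standard.

\begin{Lemma}\label{l:int}
For every $g\in\cO_o^*$ there is $\varepsilon>0$ such that $|g|^{-2\varepsilon}$ is integrable near $o$.
\end{Lemma}

\begin{proof}
We may assume that $g(o)=0$. After a linear change of coordinates, $g$ is a unit times a Weierstrass polynomial $\prod_{i=1}^d(z_n-\zeta_i(z'))$. Hence $|g|^{-1/d}$ is at most a constant times $\sum_i|z_n-\zeta_i(z')|^{-1}$. The integral of this sum over a disc in the variable $z_n$ is bounded independently of $z'$, so $\varepsilon=1/(2d)$ works.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

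In this section we prove Theorem \ref{thm:main}. Only the last step uses Theorem \ref{thm:weight}, which is proved independently in Section \ref{sec:weight}.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Put $\rho\coloneqq\max_{1\le j\le m}|f_j|^{1/a_j}$. Since $\varphi=\log\rho+O(1)$, we may compute relative types with $\log\rho$ in place of $\varphi$. Either of (1) and (2) forces $\rho(o)=0$. Indeed, a valuation vanishes on units, and the relative type with respect to a bounded function is infinite. So we assume that $\rho(o)=0$.

\medskip
\emph{Step 1. $(1)\Rightarrow(2)$.}

Since $|F|\le|f_0|\rho^A$, we have $\sigma(\log|F|,\varphi)\ge A$. Suppose that $|F|\le K\rho^t$ near $o$ for some $t>A$ and some constant $K$. For a large integer $q$, we can choose positive integers $p_1,\ldots,p_m$ with $qA<p_ja_j\le qt$. Near $o$ we have $\rho\le1$, and therefore
\[
|F^q|\le K^q\max_{1\le j\le m}|f_j|^{qt/a_j}\le K^q\max_{1\le j\le m}|f_j^{p_j}|.
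\]
Lemma \ref{l:bound} gives $qA=\nu(F^q)\ge\min_jp_ja_j>qA$, a contradiction. Hence (2) holds.

\medskip
\emph{Step 2. $(2)\Rightarrow(1)$.}

As $\sigma(\log|F|,\varphi)<A+1/k$, there are points $x_k\to o$ such that
\[
|F(x_k)|>\rho_k^{A+1/k},\qquad\text{where }\rho_k\coloneqq\rho(x_k).
\]
We have $\rho_k>0$ because $F(x_k)\ne0$, and $\rho_k\to0$. Let $B_k$ be the ball with center $x_k$ and radius $\rho_k^{A+1}$. The functions $f_j$ and $F$ are Lipschitz near $o$, so they vary by $O(\rho_k^{A+1})$ on $B_k$. This is negligible compared with $\rho_k^{a_j}$ and with $\rho_k^{A+1/k}$. After discarding finitely many $k$, we therefore have
\begin{equation}\label{eq:ball}
\rho\le2\rho_k<1\quad\text{and}\quad |F|\ge\tfrac12\rho_k^{A+1/k}\ge2^{-A-2}\rho^{A+1/k}\qquad\text{on }B_k.
\end{equation}
In particular, $0<\rho<1$ on $X\coloneqq\bigcup_kB_k$.

Call a measurable set $S\subset X$ \emph{thick} if $\lambda(S\cap B_k)/\lambda(B_k)\to1$. Thick sets are nonempty, and the intersection of two of them is thick. Hence some ultrafilter $\mathcal U$ on $X$ contains all thick sets. It contains the trace on $X$ of every neighborhood of $o$, so $\log\rho\to-\infty$ along $\mathcal U$. Every function with values in the compact space $[-\infty,+\infty]$ has a limit along an ultrafilter, so we may define
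\[
\ell(u)\coloneqq\lim_{\mathcal U}\frac{u}{\log\rho}\quad(u\in\PSH_o),\qquad \nu(f)\coloneqq\ell(\log|f|)\quad(f\in\cO_o).
\]
Since $u$ is bounded above near $o$, we have $\ell(u)\in[0,+\infty]$. The rules for limits show that $\ell$ is additive, vanishes on finite constants, and satisfies (L1) and (L2). Consequently $\nu$ vanishes on nonzero constants and $\nu(fg)=\nu(f)+\nu(g)$. The inequality $|f+g|\le2\max\{|f|,|g|\}$ gives $\nu(f+g)\ge\min\{\nu(f),\nu(g)\}$.

Next we check (L3) with $C\coloneqq n(A+1)$. For this value, $\lambda(B_k)=\frac{\pi^n}{n!}\rho_k^{2C}$. Suppose that $\theta\coloneqq|f|^2e^{-2u}$ is integrable near $o$. By \eqref{eq:ball} and Chebyshev's inequality,
\[
\frac{\lambda\big(B_k\cap\{\theta>\rho^{-2C}\}\big)}{\lambda(B_k)}\le\frac{(2\rho_k)^{2C}}{\lambda(B_k)}\int_{B_k}\theta\,d\lambda=\frac{4^Cn!}{\pi^n}\int_{B_k}\theta\,d\lambda\longrightarrow0.
\]
So $\log|f|+C\log\rho\le u$ on a thick set. Dividing by $\log\rho<0$ and passing to the limit, we get $\ell(u)\le\nu(f)+C$, which is (L3).

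Given $g\in\cO_o^*$, take $\varepsilon$ as in Lemma \ref{l:int} and apply (L3) with $f=1$ and $u=\varepsilon\log|g|$. This gives $\nu(g)\le C/\varepsilon$, so $\nu$ is finite on $\cO_o^*$.

Finally, $\nu(f_0)\ge0$, and $|f_j|\le\rho^{a_j}$ gives $\nu(f_j)\ge a_j$ for $1\le j\le m$. For every $\delta>0$, \eqref{eq:ball} shows that $|F|\ge2^{-A-2}\rho^{A+\delta}$ on $B_k$ for all large $k$, and hence on a thick set. It follows that
\[
\sum_{j=0}^m\nu(f_j)=\nu(F)\le A=\sum_{j=0}^ma_j.
\]
Thus $\nu(f_j)=a_j$ for all $j$. In particular $\nu$ is non-constant, so it is a valuation and (1) holds.

\medskip
\emph{Step 3. The case of an isolated common zero.}

Keep $\ell$ and $\nu$ from Step 2. By Theorem \ref{thm:null}, a power of each coordinate $z_i$ lies in the ideal $(f_1,\ldots,f_m)$, so $\nu(z_i)>0$. Since $\log|z|=\max_i\log|z_i|+O(1)$, we obtain
\[
\ell(\log|z|)=\min_i\nu(z_i)\in(0,+\infty).
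\]
Theorem \ref{thm:weight} now provides a tame maximal weight $\varphi_\nu$ such that $\sigma(\log|f|,\varphi_\nu)=\ell(\log|f|)=\nu(f)$ for all $f\in\cO_o$.
\end{proof}

\section{Proof of Theorem \ref{thm:weight}}\label{sec:weight}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:weight}}]
Put $M\coloneqq1/\ell(\log|z|)$, and define
\[
\mathcal F\coloneqq\{u\in\PSH(\B)\colon u\le0,\ \ell(u)\ge1\},\qquad \Phi\coloneqq\sup_{u\in\mathcal F}u.
\]
As $M\log|z|\in\mathcal F$, we have $M\log|z|\le\Phi\le0$.

\medskip
\emph{Step 1. Let $0<r<1$, and let $u\le0$ be plurisubharmonic on $r\B$ with $\ell(u)\ge1$. Then $u+M\log r\le\Phi$ on $r\B$.}

Consider the function equal to $\max\{u+M\log r,M\log|z|\}$ on $r\B$ and to $M\log|z|$ on $\B\setminus r\B$. It is plurisubharmonic, because the upper limit of $u+M\log r$ at each point of the sphere $|z|=r$ is at most $M\log r$. It is nonpositive, so by (L1) and (L2) it belongs to $\mathcal F$. This proves the claim.

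\medskip
\emph{Step 2. $\Phi\in\mathcal F$, $\Phi(o)=-\infty$, and $e^\Phi$ is continuous.}

The normalized monomials $e_\alpha$ form an orthonormal basis of the space $A^2(\B)$ of square integrable holomorphic functions, and
\[
K(z)\coloneqq\sum_\alpha|e_\alpha(z)|^2=\frac{n!}{\pi^n}(1-|z|^2)^{-n-1}.
\]
Fix an integer $p\ge1$, and put
\[
H_p\coloneqq\{f\in A^2(\B)\colon\ell(\log|f|)\ge p\},\qquad L\coloneqq\lceil pM\rceil.
\]
By (L2) and \eqref{eq:monotone}, $H_p$ is a linear subspace which contains every $f\in A^2(\B)$ vanishing to order at least $L$ at $o$. Thus $H_p$ is closed, and it has an orthonormal basis consisting of finitely many polynomials $g_1,\ldots,g_s$ of degree less than $L$ together with the $e_\alpha$ with $|\alpha|\ge L$. Set
\[
\psi_p\coloneqq\frac1{2p}\log\Big(\sum_{i=1}^s|g_i|^2+\sum_{|\alpha|\ge L}|e_\alpha|^2\Big).
\]
The sum in parentheses is continuous, at most $K$, and positive off $o$. It vanishes at $o$, since $\ell$ is zero on bounded germs by (L1) and \eqref{eq:monotone}. So $\psi_p$ is plurisubharmonic on $\B$, finite and continuous off $o$, and tends to $\psi_p(o)=-\infty$ at $o$. Near $o$ we have
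\[
p\psi_p\le\max\{\log|g_1|,\ldots,\log|g_s|,L\log|z|\}+O(1),
\]
and therefore $\ell(\psi_p)\ge1$.

We claim that for $0<r<1$, with $K_r\coloneqq\max_{|z|\le r}K(z)$,
\begin{equation}\label{eq:two}
\Big(1+\frac Cp\Big)\Phi-\frac{c_n}p\ \le\ \psi_p\ \le\ \Phi+\frac{\log K_r}{2p}-M\log r\qquad\text{on }r\B.
\end{equation}
The right inequality is Step 1 applied to $\psi_p-\frac1{2p}\log K_r$. For the left one, let $u\in\mathcal F$ and $x\in\B$ with $u(x)>-\infty$. Take the function $f$ given by Theorem \ref{thm:OT} for $v=(p+C)u$. Its norm in $A^2(\B)$ is at most $1$, because $u\le0$. By (L3), $\ell(\log|f|)\ge\ell(v)-C\ge p$, so $f\in H_p$. The Cauchy--Schwarz inequality now gives
\[
(p+C)u(x)-c_n\le\log|f(x)|\le p\psi_p(x).
\]
Taking the supremum over $u$ proves \eqref{eq:two}.

Recall that $\Phi$ is locally bounded on $\B\setminus\{o\}$. Letting $p\to\infty$ and then $r\to1$ in \eqref{eq:two}, we see that $\psi_p\to\Phi$ locally uniformly on $\B\setminus\{o\}$. So $\Phi$ is continuous and plurisubharmonic there. The left inequality in \eqref{eq:two} shows that $\Phi(z)\to-\infty=\Phi(o)$ as $z\to o$. Hence $\Phi$ is a weight and $e^\Phi$ is continuous on $\B$. The same inequality and \eqref{eq:monotone} give $\ell(\Phi)\ge p/(p+C)$ for every $p$. Thus $\Phi\in\mathcal F$.

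\medskip
\emph{Step 3. $\ell=\sigma(\cdot,\Phi)$, and $\Phi$ is tame and maximal.}

Let $u\in\PSH_o$ and $t>0$. If $u\le t\Phi+O(1)$ near $o$, then $\ell(u)\ge t\ell(\Phi)\ge t$. Conversely, if $\ell(u)\ge t$, then Step 1 applies on a small ball to $u/t$ minus a constant, and gives $u\le t\Phi+O(1)$ near $o$. Hence $\sigma(u,\Phi)=\ell(u)$.

If $f\in\cO_o^*$, $t>0$ and $|f|^2e^{-2t\Phi}$ is integrable near $o$, then (L3) gives
\[
t\le\ell(t\Phi)\le\ell(\log|f|)+C=\sigma(\log|f|,\Phi)+C.
\]
This proves \eqref{eq:tame}, so $\Phi$ is tame.

Finally, let $D\Subset\B\setminus\{o\}$ be a ball, and let $\tilde\Phi\ge\Phi$ be given by Theorem \ref{thm:BT} on $\B\setminus\{o\}$. It agrees with $\Phi$ outside $\overline D$. So it extends plurisubharmonically across $o$, satisfies $\ell(\tilde\Phi)\ge1$, and is nonpositive by the maximum principle. Therefore $\tilde\Phi\in\mathcal F$, which forces $\tilde\Phi=\Phi$. Thus $(dd^c\Phi)^n=0$ on every such $D$, and $\Phi$ is maximal.
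\end{proof}

\end{document}
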